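# The sharp comparison of alternative spacetimes using spherical accretion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare stationary spacetimes of equal mass through the steady accretion of an ideal gas at rest at infinity. We prove that the accretion rate never exceeds the Michel rate of the Schwarzschild black hole, and that it reaches this value only if the spacetime is Schwarzschild outside the sonic sphere. The spin, the quadrupole and the higher multipoles need not be small, and surrounding matter and shocks are allowed. The assumptions are two energy conditions, an accretor inside the sonic radius, an adiabatic index $\Gamma>9/7$ and an explicit temperature limit. For vacuum spacetimes close to Schwarzschild we remove the last two assumptions and show that each multipole lowers the rate by at least an explicit second-order amount. We also solve the equatorial model in which the Hartle–Thorne and Kerr spacetimes have been compared numerically. The reported matching ranges, $0<q<0.5$ at $a=0.28$ and $0.5<q<1$ at $a=0.9$, are replaced by a cubic equation, whose roots for cold gas at $r=4M$ are $q\simeq0.086$ and $0.88$. In three dimensions, the quadrupole changes the equatorial density of cold gas with the sign opposite to that of the equatorial model.

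## 1. Introduction

The gas captured by a compact object powers its emission and determines its growth. Since the motion of the gas is set by the spacetime, accretion can be used to compare black holes with their alternatives. The simplest setting is spherical accretion, in which the gas is uniform and at rest far from the object.

This problem was solved by Bondi [1] for a point mass and by Michel [2] for the Schwarzschild black hole. Other spherical metrics have been studied analytically and numerically [3,4]. For Kerr, an exact solution is known for a stiff fluid [5]. Beskin and Pidoprygora [6] computed the slow-rotation correction to the accretion rate, and Pariev [7] treated cold gas at high spin. The simulations of Aguayo-Ortiz et al. [8] found that spin reduces the rate.

The Hartle–Thorne metric [9] has a free quadrupole parameter $q$ in addition to the spin $a$. Donmez [10] simulated accretion in the equatorial planes of the Schwarzschild, Kerr, Einstein–Gauss–Bonnet (EGB) and Hartle–Thorne spacetimes. He found that the density decreases with $q$, and that it agrees with Kerr somewhere in $0<q<0.5$ for $a=0.28$ and in $0.5<q<1$ for $a=0.9$. The matching values themselves were left open.

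These works rely on spherical symmetry or on a particular metric. In this study we compare all spacetimes of a large class at once. The main result, Theorem 2, is the sharp inequality $\dot M\le\dot M_{\rm Michel}$ together with its equality case. To our knowledge, no such bound has been obtained for general nonspherical spacetimes. Theorem 1 gives an explicit deficit for small deformations, and Theorem 3 answers the matching question of Ref. [10].

Three ingredients come from earlier work. The first is that a stream tube carries its largest flux at the sound speed; the flux through a nonspherical sonic surface was studied by Foglizzo and Ruffert [11]. The second is the use of a conformal factor linear in the lapse, due to Bunting and Masood-ul-Alam [12]. The third is the Riemannian Penrose inequality [13–15]. The new link between them is that the fourth root of the largest flux is a concave function of the lapse.

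Section 2 gives the metrics and the fluid equations, and Section 3 the boundary conditions. Section 4 treats slow rotation, rapid rotation and the comparison with Kerr. Section 5 summarizes the results and their limits.

We set $G$, the speed of light and the total mass $M$ equal to one, so $a=J/M^2$ and $q=Q/M^3$. The letter $c$ denotes the sound speed.

## 2. Equations

### 2.1. Hartle–Thorne Spacetime Metric

Let $f=1-2/r$, $x=r-1$ and $D=x^2-1$. A prime denotes $d/dx$. For $\ell\ge2$, let $Q_\ell(x)$ be the Legendre function of the second kind, and put

$$\eta_\ell=DQ_\ell'',\qquad \nu_\ell=-2Q_\ell',\qquad L=\ell(\ell+1),\qquad \lambda=\tfrac12(L-2).$$

Dropping the index $\ell$, Legendre's equation gives

$$\eta=LQ+x\nu,\qquad \nu'=-\frac{2\eta}{D},\qquad \eta'=-\lambda\nu-\frac{2x\eta}{D}.\tag{1}$$

In particular $\eta>\nu>0$ for $r>2$. With $P_2=P_2(\cos\theta)$, the Hartle–Thorne metric [9,10] is

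$$
\begin{aligned}
g_{tt}&=-f(1+2f_1P_2)-\frac{2a^2}{r^4}\cos2\theta, & g_{t\phi}&=-\frac{2a}{r}\sin^2\theta,\\
g_{rr}&=\frac1f\Big(1-2f_2P_2-\frac{2a^2}{fr^4}\Big), & g_{\theta\theta}&=\frac{g_{\phi\phi}}{\sin^2\theta}=r^2(1-2f_3P_2),
\end{aligned}\tag{2}
$$

where, with $d=\frac58(q-a^2)$,

$$f_1=\frac{a^2(r+1)}{r^4}+d\,\eta_2,\qquad f_2=f_1-\frac{6a^2}{r^4},\qquad f_3=\frac{a^2(r+2)}{r^4}+d\,(\eta_2-\nu_2).$$

It solves the vacuum equations through orders $a^2$ and $q$. For $q=a^2$ it is the Kerr metric to this order, although not in Boyer–Lindquist coordinates [9].

### 2.2. Kerr, EGB and General Spacetime Metrics

We consider time-independent metrics

$$ds^2=-N^2dt^2+g_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt)\tag{3}$$

of two types:

- **Static:** $\beta=0$, with no spatial symmetry required.
- **Rotating:** the metric is axisymmetric, $\beta=-\omega\,\partial_\phi$, and $\partial_\phi$ is orthogonal to the meridional surfaces.

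In both cases the slices $t=\text{const}$ are maximal. Their extrinsic curvature vanishes in the first case and satisfies $|K|^2=g_{\phi\phi}|\nabla\omega|^2/2N^2$ in the second. With $n$ the unit normal to the slices, the Hamiltonian constraint and the lapse equation are

$$R_g=|K|^2+2G_{ab}n^an^b,\qquad \Delta_gN=N\big(|K|^2+R_{ab}n^an^b\big).\tag{4}$$

On the equator of Kerr, in Boyer–Lindquist coordinates,

$$g_{\theta\theta}=r^2,\qquad g_{\phi\phi}=r^2+a^2(1+2/r),\qquad N^2g_{\phi\phi}=r^2-2r+a^2.\tag{5}$$

The nonrotating EGB metric [16] has areal radius $r$ and

$$N^2=g_{rr}^{-1}=1-\frac{4}{r\big(1+\sqrt{1+8\alpha/r^3}\big)}.\tag{6}$$

### 2.3. General Relativistic Hydrodynamic Equations

The gas is a test fluid with pressure $\kappa\rho^\Gamma$, where $1<\Gamma<2$ and $\kappa$ increases with the entropy. Its enthalpy and sound speed are

$$h=1+\frac{\Gamma\kappa\rho^{\Gamma-1}}{\Gamma-1},\qquad c^2=\Big(\frac{\partial\ln h}{\partial\ln\rho}\Big)_\kappa=(\Gamma-1)\Big(1-\frac1h\Big).$$

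Let $u^a$ be the four-velocity, and let $v$ and $W$ be the three-velocity and Lorentz factor relative to $n$. The flow is steady, and in the rotating case it is axisymmetric. The shift then drops out of the continuity equation, which becomes

$$\operatorname{div}_gF=0,\qquad F=N\rho Wv.\tag{7}$$

The accretion rate $\dot M$ is the inward flux of $F$.

The quantities $hu_\phi$ (in the rotating case) and $-hu_t=hWN+\omega hu_\phi$ are constant along streamlines, including across stationary shocks. The entropy does not decrease along streamlines.

## 3. Boundary Conditions

The gas occupies a smooth, connected, complete exterior region with one end and a compact inner boundary $S$. The boundary may have several components. We require $0<N<1$ in the interior. At infinity, with the corresponding decay of two derivatives,

$$g_{ij}=(1+2/r)\delta_{ij}+O(r^{-2}),\qquad N=1-1/r+O(r^{-2}),\qquad\omega=O(r^{-3}).\tag{8}$$

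The gas comes from rest at infinity, without angular momentum, with $h=E>1$ and $\kappa=\kappa_\infty$. Therefore

$$hWN\le E,\qquad \kappa\ge\kappa_\infty.\tag{9}$$

By an *accretion flow* we mean any flow for which $F$ is locally bounded, (7) holds weakly and (9) holds almost everywhere. This includes flows with shocks and vorticity.

**The largest flux.** Let $\varrho(h)$ be the density at enthalpy $h$ when $\kappa=\kappa_\infty$. By (9),

$$|F|\le\varrho(h)\sqrt{E^2/h^2-N^2}.\tag{10}$$

The logarithmic derivative of the right side with respect to $\ln h$ is $c^{-2}-(1-N^2h^2/E^2)^{-1}$, which strictly decreases with $h$. The right side thus rises to a single maximum $j(N)$ and then falls. At the maximum the gas moves at the sound speed, and

$$N=E\sqrt{1-c^2}\Big(1-\frac{c^2}{\Gamma-1}\Big),\qquad \frac{d\ln j}{d\ln N}=-\sigma,\qquad \sigma=\frac1{c^2}-1.\tag{11}$$

Hence $c$ decreases and $\sigma$ increases with $N$.

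Let $\Sigma$ be any smooth closed surface separating $S$ from infinity. Test (7) with a cutoff that rises linearly across a thin collar of $\Sigma$, and let the thickness tend to zero. This gives

$$\dot M\le\oint_\Sigma j(N)\,dA_g.\tag{12}$$

The same holds with any continuous upper bound for $|F|$ in place of $j(N)$.

**The Michel rate.** In Schwarzschild, $[\ln(r^2j)]'=[2(r-2)-\sigma]/D$. By (11), this vanishes exactly when

$$\Big(1-\frac{c^2}{\Gamma-1}\Big)\sqrt{1+3c^2}=\frac1E.\tag{13}$$

The left side is concave in $c^2$. It equals $1$ at $c=0$ and $0$ at $c^2=\Gamma-1$, so there is one root $c_s$. The corresponding radius $r_s$ is the global minimum of $r^2j$. It is the sonic radius of the Michel flow, and

$$N_s^2=1-\frac2{r_s},\qquad \sigma_s=2(x_s-1)=\frac{4N_s^2}{1-N_s^2},\qquad \dot M_{\rm Michel}=4\pi r_s^2j_s,\tag{14}$$

where $j_s=j(N_s)$.

**The inner boundary.** Let $H$ be the mean curvature of $S$ and $\partial_\perp$ the normal derivative, both taken toward infinity. We say that $S$ *lies inside the sonic radius* if

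$$H<\frac{4N_s\,\partial_\perp N}{1-N_sN}\quad\text{on }S.\tag{15}$$

For a Schwarzschild sphere this is exactly $r<r_s$. It also holds on every nondegenerate horizon, where $H=N=0$ and $\partial_\perp N>0$.

## 4. The Analysis of the Spherical Accretion

### 4.1. Slowly Rotating and Weakly Deformed Objects

Put $\gamma=N^2g$ and $V=\ln N$. Consider a smooth family of vacuum metrics of the rotating type, with unit mass, that reduces to Schwarzschild at $\epsilon=0$. The family is defined for $r\ge r_0$, where $2<r_0<r_s$.

In the Regge–Wheeler gauge [17], the general deformation of this kind is

$$
\begin{aligned}
\gamma&=dx^2+D\Big(1+2\epsilon\sum_{\ell\ge2}A_\ell\nu_\ell P_\ell\Big)d\Omega^2+\epsilon^2\gamma_2+O(\epsilon^3),\\
V&=\tfrac12\ln f+\epsilon\sum_{\ell\ge2}A_\ell\eta_\ell P_\ell+\epsilon^2V_2+O(\epsilon^3),\qquad \omega=\epsilon\omega_1+O(\epsilon^2).
\end{aligned}\tag{16}
$$

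The $A_\ell$ describe the mass multipoles, and $\omega_1$ describes the spin and the higher current multipoles. We impose (8) at each order, so $V_2$ and the Cartesian components of $\gamma_2$ are $O(x^{-2})$.

Angle brackets denote the average over the unit sphere. Define $\tau(x)\ge0$ by $\langle|K|^2/N^2\rangle=\epsilon^2\tau+O(\epsilon^3)$, and abbreviate

$$[\![\,\cdot\,]\!]=\sum_{\ell\ge2}\frac{A_\ell^2}{2\ell+1}\,(\,\cdot\,).$$

**Theorem 1.** *For every $1<\Gamma<2$ and $E>1$, all accretion flows in the family (16) satisfy*

$$\frac{\dot M}{\dot M_{\rm Michel}}\le1-\epsilon^2\left\{\Big[\!\!\Big[\frac{\lambda DZ_\ell}{\lambda+2}\Big]\!\!\Big]+Y\right\}_{x=x_s}+O(\epsilon^3).\tag{17}$$

*The remainder does not depend on the flow. Here*

$$Z_\ell=2(\lambda+1)\eta^2-(3\lambda+2)x\nu\eta+\lambda\big[1-(\lambda+1)D\big]\nu^2>0,$$

*and $Y$, given in (25), satisfies $Y\ge\frac12\int_x^\infty(1-x/y)D(y)\tau(y)\,dy$.*

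*In particular, if the first-order deformation is that of Hartle–Thorne, with $a$ and $q$ of order $\epsilon$, then*

$$\frac{\dot M}{\dot M_{\rm Michel}}\le1-\frac{2a^2}{r_s^3}-\frac5{128}\,q^2\,(DZ_2)(x_s)+O(\epsilon^3).\tag{18}$$

For large $r_s$ the quadrupole term is $-q^2/(20r_s^4)$ to leading order. The $a^2$ correction for Kerr was first studied in Ref. [6]. As a check, at $r_s=2$ the spin term gives $1-a^2/4$, which agrees with the exact stiff-fluid rate [5].

*Proof.* **Step 1: the averaged field equations.** In vacuum, (4) is equivalent to

$$\Delta_\gamma V=|K|^2/N^2,\qquad R_\gamma=2|dV|_\gamma^2-3|K|^2/N^2.\tag{19}$$

We use only the spherical averages of these equations and one surface integral. At order $\epsilon^2$, all three depend on $(\gamma_2,V_2)$ through linear, rotation-invariant expressions. We may therefore replace $(\gamma_2,V_2)$ by its average over rotations.

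A radial shift of size $\epsilon^2O(1/x)$ then removes the $xx$ component of $\gamma_2$. Thus $V_2=V_2(x)$ and

$$\gamma=dx^2+\mathcal A\,d\Omega^2,\qquad \mathcal A=D\Big(1+2\epsilon\sum A_\ell\nu_\ell P_\ell+\epsilon^2b(x)\Big),\qquad b=O(x^{-2}).$$

Multiply (19) by $\mathcal A$, average, and apply the Gauss–Bonnet theorem to the spheres. Through order $\epsilon^2$,

$$\langle\mathcal AV'\rangle'=\epsilon^2D\tau,\qquad 2-2\langle\mathcal A\rangle''+\Big\langle\frac{\mathcal A'^2}{2\mathcal A}\Big\rangle=2\big\langle\mathcal AV'^2+|\nabla_\Omega V|^2\big\rangle-3\epsilon^2D\tau .$$

Put $m=\int_x^\infty D\tau\,dy$, $X=x(Db)'-Db$ and $I=b-2xV_2$. Since the mass is fixed, the first equation integrates to

$$b+DV_2'+2D[\![\nu\eta']\!]=-m.$$

We use this to eliminate $V_2'$ from the second equation and from $(I/x)'$:

$$\frac XD-\frac{X'}x=[\![D\eta'^2-D\nu'^2+L\eta^2]\!]-\frac{2m}D-\frac32D\tau,\tag{20}$$

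$$\Big(\frac Ix\Big)'=\frac X{x^2D}+4[\![\nu\eta']\!]+\frac{2m}D.\tag{21}$$

At infinity $X$ is bounded and $I/x\to0$. These conditions fix the solution, because the homogeneous solution of (20) is $\sqrt D$.

**Step 2: integration.** For any functions $A,B,C$ of $x$, Eq. (1) gives

$$
\begin{aligned}
(A\nu^2+B\nu\eta+C\eta^2)'={}&(A'-\lambda B)\nu^2+\Big(B'-\frac{4A+2xB}D-2\lambda C\Big)\nu\eta\\
&+\Big(C'-\frac{2B+4xC}D\Big)\eta^2.
\end{aligned}\tag{22}
$$

Let

$$T=D\eta'^2-D\nu'^2-L\eta^2=\lambda^2D\nu^2+4\lambda x\nu\eta-2(\lambda-1)\eta^2.$$

By (22), $(DT)'=-2Lx\eta^2$. The solution of (20) is therefore

$$X=D[\![T]\!]-2m-\sqrt D\int_x^\infty\Big(\frac{3y}2-2\Big)\sqrt{D(y)}\,\tau(y)\,dy.\tag{23}$$

A second use of (22) shows that the solution of (21) is

$$I=[\![\lambda^2D^2\nu^2+x(3\lambda D+4)\nu\eta-2(\lambda D+1)\eta^2]\!]-Y,\tag{24}$$

where, with $p(x)=\sqrt D/x$,

$$Y=x\int_x^\infty\Big[2D(y)\Big(\frac1x-\frac1y\Big)-\Big(\frac{3y}2-2\Big)\sqrt{D(y)}\,\big(p(y)-p(x)\big)\Big]\tau(y)\,dy.\tag{25}$$

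For $y\ge x>1$ we have $0\le p(y)-p(x)\le(x^{-2}-y^{-2})/p(y)$ and $\frac32y-2<\frac32(y-1)$. The subtracted term in (25) is thus at most $\frac32D(y)(1/x-1/y)$. This proves the lower bound for $Y$.

**Step 3: the choice of surface.** Since $\sigma$ increases with $N$, $\ln j$ is concave in $V$. Hence $j\le j_se^{-\sigma_s(V-V_s)}$, where $V_s=\ln N_s$. Equations (12) and (14) give

$$\frac{\dot M}{\dot M_{\rm Michel}}\le\frac1{4\pi D(x_s)}\oint_\Sigma e^{-2x_s(V-V_s)}\,dA_\gamma .$$

Take for $\Sigma$ the graph $x=x_s+\epsilon\sum A_\ell\zeta_\ell P_\ell$. At $\epsilon=0$, the logarithmic derivative of $De^{-2x_sV}$ is $2(x-x_s)/D$. It vanishes at $x_s$, so the radial shift of Step 1 has no effect at order $\epsilon^2$.

The term of order $\epsilon$ averages to zero. The coefficient of $\epsilon^2$, evaluated at $x=x_s$, is

$$I+\Big[\!\!\Big[2x^2\eta^2-4x\nu\eta+2\zeta(\nu'-x\eta')+\frac{L+2}{2D}\zeta^2\Big]\!\!\Big].$$

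By (1), $\nu'-x\eta'=\lambda x\nu+2\eta$. Choose $\zeta=-D(\lambda x\nu+2\eta)/(\lambda+2)$ and insert (24). The coefficient becomes

$$D\Big[\!\!\Big[\lambda^2D\nu^2+3\lambda x\nu\eta-2(\lambda-1)\eta^2-\frac{(\lambda x\nu+2\eta)^2}{\lambda+2}\Big]\!\!\Big]-Y,$$

which is the one in (17).

**Step 4: positivity of $Z_\ell$.** From (22) and $x\eta-\nu=LxQ+D\nu$,

$$Z_\ell'=\lambda^2x\nu^2+(\lambda-2)\nu\eta-4(\lambda+1)(\lambda+2)\frac{xQ\eta}D.$$

The recurrence $DQ_\ell'=(\ell+1)(Q_{\ell+1}-xQ_\ell)$ gives $D\nu\le2(\ell+1)xQ$. Moreover,

$$Q_\ell(\cosh\xi)\propto e^{-(\ell+1)\xi}\,{}_2F_1\big(\tfrac12,\ell+1;\ell+\tfrac32;e^{-2\xi}\big)$$

is a sum of exponentials with positive coefficients, so it is log-convex in $\xi$. This means $Q(\eta-x\nu/2)\ge D\nu^2/4$. The two inequalities together give

$$D\nu^2\le\frac{4(\ell+1)}{\ell+2}\,Q\eta.$$

Since $\lambda\ge2$, we obtain

$$\frac{DZ_\ell'}{xQ\eta}\le\frac{4\lambda^2(\ell+1)}{\ell+2}+2(\lambda-2)(\ell+1)-4(\lambda+1)(\lambda+2)=-4(\ell+1)^2.$$

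Thus $Z_\ell$ strictly decreases to its limit $0$ at infinity, and so it is positive.

Finally, for Hartle–Thorne we have $\epsilon A_2=5q/8$ and $\epsilon^2D\tau=12a^2/r^4$ to leading order. The spin parts of (20) and (21) are solved by $\epsilon^2m=4a^2/r^3$, $\epsilon^2X=a^2(4-6r)/r^3$ and $\epsilon^2I=-2a^2/r^3$. This gives (18). ∎

The terms of order $q^2$ that are missing from (2) are included in (18), because Step 2 obtains their contribution from the field equations.

### 4.2. Rapidly Spinning and Strongly Deformed Objects

We now drop all smallness assumptions on the spacetime. Consider the polynomial

$$\Pi(z)=9z^2-(3\Gamma+8)z+7\Gamma-9.$$

For $9/7<\Gamma<2$ it is positive at $z=0$ and negative at $z=\Gamma-1$. Let $c_*^2$ be its root between these points. Let $h_*$ be the enthalpy at which $c=c_*$, and let $N_*$ be the lapse given by (11) at $c=c_*$.

**Theorem 2.** *Let $9/7<\Gamma<2$ and $c_s<c_*$. Consider a static or rotating exterior as in Sections 2.2 and 3, and assume that:*

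1. *$G_{ab}n^an^b\ge0$ and $R_{ab}n^an^b\ge0$;*
2. *the inner boundary satisfies (15);*
3. *the accretion flow has $c\le c_*$ wherever $N<N_*$.*

*Then*

$$\dot M\le\dot M_{\rm Michel}.\tag{26}$$

*If equality holds, then outside some closed surface the spacetime is the region $r\ge r_s$ of Schwarzschild.*

The Michel flow shows that the bound is sharp. Assumption 1 holds in vacuum, and for matter obeying the weak and strong energy conditions. It therefore covers Kerr, the exact vacuum exteriors that (2) approximates, and black holes surrounded by self-gravitating disks. Assumption 3 is empty if $N\ge N_*$ throughout the exterior.

*Proof.* **Step 1: a concave bound for the flux.** Put $z=c^2$. From (11),

$$N\frac{d\sigma}{dN}=\frac{2(1-z)(\Gamma-1-z)}{z^2(\Gamma+1-3z)},$$

and therefore

$$\frac{4N^2}{j^{1/4}}\frac{d^2j^{1/4}}{dN^2}=\sigma+\frac{\sigma^2}4-N\frac{d\sigma}{dN}=-\frac{(1-z)\,\Pi(z)}{4z^2(\Gamma+1-3z)}.$$

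The denominator is positive because $z<\Gamma-1<1$. Hence $j^{1/4}$ is strictly concave for $N\ge N_*$. Define

$$j_*(N)=\begin{cases}j(N),&N\ge N_*,\\[2pt] \varrho(h_*)\sqrt{E^2/h_*^2-N^2},&0\le N\le N_*.\end{cases}$$

The fourth root of the second branch is also strictly concave. By (11), the two branches have the same value and slope at $N_*$. So $j_*^{1/4}$ is strictly concave on $[0,1]$.

For $N<N_*$, the right side of (10) increases with $h$ on $h\le h_*$. Assumption 3 thus gives $|F|\le j_*(N)$ throughout the exterior.

Since $c_s<c_*$, we have $N_s>N_*$. We bound $j_*^{1/4}$ by its tangent at $N_s$. With the value of $\sigma_s$ in (14), this gives

$$|F|\le j_*(N)\le j_s\Big(\frac{1-N_sN}{1-N_s^2}\Big)^4.\tag{27}$$

The second inequality is strict unless $N=N_s$.

**Step 2: an auxiliary metric.** Put

$$\tilde g=\psi^4g,\qquad\psi=\frac{1-N_sN}{1-N_s}\ge1.$$

By (4) and assumption 1, both $R_g$ and $\Delta_gN$ are nonnegative. Hence

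$$\psi^5R_{\tilde g}=\psi R_g+\frac{8N_s}{1-N_s}\Delta_gN\ge0.\tag{28}$$

By (8), $\tilde g$ is asymptotically flat with ADM mass

$$\tilde m=1+\frac{2N_s}{1-N_s}=\frac{1+N_s}{1-N_s}.$$

The mean curvature of $S$ in $\tilde g$ is $\psi^{-2}(H+4\partial_\perp\ln\psi)$, which is negative by (15). All large coordinate spheres have positive mean curvature.

These surfaces are barriers for minimizing the $\tilde g$-area among surfaces that enclose $S$. By the standard existence and regularity theory in three dimensions, there is a smooth minimizer $\Sigma$ disjoint from $S$. It is minimal and outer minimizing, and it may be disconnected.

**Step 3: the Penrose inequality.** We use Bray's theorem [14], in the form given in Ref. [15], Theorem 1.4:

> Let a complete, one-ended, asymptotically flat three-manifold have nonnegative scalar curvature and mass $\tilde m$. If its boundary is an outer-minimizing minimal surface, with one or more components, then the boundary area is at most $16\pi\tilde m^2$. Equality holds only for the Riemannian Schwarzschild manifold outside its horizon.

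Apply this to the exterior of $\Sigma$ with the metric $\tilde g$. Together with (12) and (27), it gives

$$\dot M\le\oint_\Sigma j_*\,dA_g\le\frac{j_s\,|\Sigma|_{\tilde g}}{(1+N_s)^4}\le\frac{16\pi j_s}{(1-N_s^2)^2}=4\pi r_s^2j_s.$$

This is (26).

**Step 4: equality.** If equality holds, then $N=N_s$ on $\Sigma$, and $\tilde g$ is Schwarzschild outside $\Sigma$. Both terms in (28) vanish there. By (4), $K=0$, so $\omega$ is constant and hence zero.

Since $\Delta_g\psi=0$, the function $1/\psi$ is $\tilde g$-harmonic. It is constant on $\Sigma$ and tends to $1$ at infinity, so it is spherically symmetric. Therefore $g$ and $N$ are spherically symmetric.

A spherical metric with $R_g=0$ and unit mass is the spatial Schwarzschild metric. Its only radial harmonic function satisfying (8) is $\sqrt f$, so $N=\sqrt f$. Finally, $N=N_s$ places $\Sigma$ at $r=r_s$. ∎

The temperature limits follow from $\Pi$, (11) and (13), and are listed in Table 1.

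**Table 1.** The range of Theorem 2 for the two standard adiabatic indices.

| $\Gamma$ | $c_*$ | $N_*/E$ | $c_s<c_*$ holds for |
|---|---|---|---|
| $4/3$ | $0.168$ | $0.902$ | $c_\infty\le0.125$ |
| $5/3$ | $0.498$ | $0.545$ | $c_\infty\le0.336$ |

The values $\Gamma=4/3$ and $c_\infty=0.1$ adopted in Ref. [10] are in this range. They give $r_s\simeq28$ and $N_*\simeq0.93$, which is the Schwarzschild lapse at $r\simeq15$.

The surface $S$ need not be the surface of the object. For this gas one may take any $S$ that satisfies (15) and has $N\ge0.93$ outside it. Nothing then has to be assumed about the flow or the metric inside $S$.

Assumptions 1 and 2 cannot be dropped. In a spherical metric, the largest rate of a radial flow is $4\pi\min_r r^2j(N)$. For the EGB metric (6) with $\alpha<0$, we have $N^2<f$, so this rate exceeds $\dot M_{\rm Michel}$. The same happens in Schwarzschild if the absorbing sphere lies outside $r_s$.

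### 4.3. Comparison of the Hartle–Thorne and Kerr Black Holes

The model of Ref. [10] evolves the gas in the plane $\theta=\pi/2$ and omits the flux in $\theta$. Its steady, shock-free states with zero angular momentum conserve $E$, $\kappa$ and the mass flux $\mu$ per unit solid angle, where

$$\mu^2=\varrho(h)^2\,g_{\theta\theta}\,g_{\phi\phi}\,\big(E^2/h^2-N^2\big).\tag{29}$$

We compare the metrics (2) and (5) at the same coordinate radius, as in Ref. [10], and at the same values of these three constants. In this subsection $\eta=\eta_2$ and $\nu=\nu_2$.

**Theorem 3.** *(i) In the equatorial model, consider a radius $r>2$ at which $1+f_3>0$ and both flows are supersonic. The Hartle–Thorne density strictly decreases with $q$. It equals the Kerr density exactly when $q$ solves the cubic*

$$(1+f_3)^2\Big(U+ff_1+\frac{2a^2}{r^4}\Big)-\frac{4a^2}{r^4}f_3=U\Big(1+\frac{a^2(r+2)}{r^3}\Big),\tag{30}$$

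*where $U=E^2/h^2-f$ is evaluated in the Kerr flow. The matching value is therefore unique when it exists, and for small spin it is*

$$q_{\rm Kerr}=a^2\left[1+\frac{8(r+2)\,(DU-r+1)}{5r^5\,\big(2(\eta-\nu)U+f\eta\big)}\right]+O(a^4).\tag{31}$$

*(ii) In three dimensions, let pressureless gas fall isotropically from rest at infinity. To the order of (2), and at equal accretion rates,*

$$\rho=\rho_{\rm Kerr}\Big[1+\tfrac58(q-a^2)\Lambda(r)P_2\Big],\qquad\Lambda(r)<0\ \text{ for all }r>2,$$

*where Kerr is written in the coordinates of (2). Thus the equatorial density strictly increases with $q$, and at every radius it agrees with Kerr only for $q=a^2$.*

*Proof.* (i) On the equator, $g_{\theta\theta}=g_{\phi\phi}=r^2(1+f_3)$ and

$$N^2=f(1-f_1)-\frac{2a^2}{r^4}+\frac{4a^2}{r^4(1+f_3)}.$$

Since $\eta>\nu>0$, both $f_1$ and $f_3$ increase with $q$. The right side of (29) thus increases with $q$. On the supersonic branch it also increases with $h$, as shown after (10). At fixed $\mu$, the density must therefore decrease with $q$.

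Equating (29) for the two metrics at the same $h$ gives (30). Expanding (30) to first order in $a^2$ and $q$ gives (31).

(ii) To the order of (2), the difference from Kerr is linear in $d=\frac58(q-a^2)$ and can be computed on the Schwarzschild background. Put $w=(2/r)^{1/2}$ and

$$u_a=\partial_a\Big(-t-\int\frac wf\,dr+d\,\chi(r)P_2\Big),\qquad \chi(\infty)=0.$$

The normalization $u^au_a=-1$ gives

$$\chi'=\frac{(r+2)\eta}{(r-2)w},\qquad u^r=-w\Big(1-\frac d2(r-2)\eta P_2\Big).$$

Also $\sqrt{-\det g_{ab}}=r^2\sin\theta\,[1+2d(\nu-\eta)P_2]$. The continuity equation becomes

$$r^2w\,(\Lambda+\mathcal G)'=-6\chi,\qquad \mathcal G=2\nu-\tfrac12(r+2)\eta,\qquad\Lambda(\infty)=0.\tag{32}$$

By (1) with $\lambda=2$, we have $\mathcal G'=(r+2)\nu+(r+6)\eta/2r$ and

$$2r\mathcal G''+3\mathcal G'=3(r-2)\nu+\Big[\frac{3(r+6)}{2r}-\frac{6(r^2+4r-4)}D\Big]\eta .$$

Differentiating (32) and multiplying by $w$ now gives

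$$2r^{-1/2}\big(r^{3/2}\Lambda'\big)'=-3(r-2)\Big(\nu+\frac\eta{2r}\Big)<0.$$

By (32), $r^{3/2}\Lambda'\to0$ at infinity. Hence $\Lambda'>0$, and so $\Lambda<0$. ∎

Reference [10] compares the densities at $r=4$, where $\eta=12\ln2-33/4$ and $\nu=25/4-9\ln2$. For cold gas $h=E=1$, so $U=1/2$. The roots of (30) are given in Table 2.

**Table 2.** The matching quadrupole at $r=4M$ in the equatorial model.

| $a$ | Range found in Ref. [10] | Root of (30), cold gas |
|---|---|---|
| $0.28$ | $0<q<0.5$ | $0.086$ |
| $0.9$ | $0.5<q<1$, close to $1$ | $0.88$ |

Both roots lie in the reported ranges. They depend only weakly on the temperature: as $U$ falls from $0.5$ to $0.3$, the bracket in (31) changes from $1.10$ to $0.92$.

The equatorial matching value does depend on the radius, since for cold gas the bracket tends to $2$ as $r\to\infty$. Part (ii) shows that this dependence is absent when the three-dimensional flows are compared in common coordinates.

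The equatorial model omits the right side of (32), which describes the focusing of streamlines toward the equator of an oblate body. It therefore gives $\Lambda=-\mathcal G>0$, whereas the true $\Lambda$ is negative. Comparing at equal circumference changes neither sign, because it only adds $-\frac32(\eta-\nu)$ to $\Lambda$, while $-\mathcal G>2(\eta-\nu)$.

The accretion rate is affected in the same way. For $a=0$ and $q>0$, a transonic equatorial flow has $\mu=r^2(1+f_3)j(N)$ at its sonic point, with $f_3>0$ and $N^2<f$. This gives $4\pi\mu>\dot M_{\rm Michel}$. By Theorem 1, the true rate is below the Michel rate for small $q$ of either sign.

## 5. Discussion and Conclusion

We have compared stationary spacetimes of equal mass through their steady accretion flows. Under the assumptions of Theorem 2, no choice of spin, multipole moments or surrounding matter makes an object accrete faster than a Schwarzschild black hole. Any departure from Schwarzschild outside the sonic sphere makes the rate strictly smaller. Within this setting, a steady rate above the Michel value implies that an energy condition fails, as it does for the EGB metric with $\alpha<0$.

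For the Hartle–Thorne spacetime, the numerical matching ranges of Ref. [10] are replaced by the cubic (30). The decrease of density with $q$ seen there is an exact property of supersonic flow in the equatorial model. For cold gas in three dimensions it is reversed, and the matching value is the geometric one, $q=a^2$ [9].

The results have three limits. Theorems 1 and 2 bound all steady flows, but they do not prove that a transonic flow exists in a given nonspherical spacetime. For $\Gamma\le9/7$, or for gas hotter than Theorem 2 allows, we have proved the inequality only for vacuum deformations close to Schwarzschild. The reversal of the density in Theorem 3 is proved for pressureless gas, to the order of the Hartle–Thorne metric.
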